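# A short proof of the De Sole–Kac–Valeri theorem on finite $W$-algebras for $\mathfrak{gl}_N$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every nilpotent $f\in\mathfrak{gl}_N$, De Sole, Kac and Valeri defined a quasideterminant $L(z)$. They proved that its coefficients lie in the finite $W$-algebra $W(\mathfrak{gl}_N,f)$ and that it satisfies the Yangian identity. Their proof rests on an iterated localization of a completed Rees algebra and a long computation in it. We replace both by a short induction on the powers of the matrix $E=(e_{ji})$. The resulting proof is self-contained and uses only the commutation relations of $\mathfrak{gl}_N$ and geometric series. It also explains the shift matrix in the definition of $L(z)$.

## 1. The theorem

We work over a field of characteristic $0$, in the setting of [1].

**Indices.** Fix a partition $p_1\ge\dots\ge p_r>0$ of $N$. Put $p=p_1$, and let $r_1$ be the number of parts equal to $p$. Index the rows and columns of $N\times N$ matrices by the pairs $(i,h)$ with $1\le i\le r$ and $1\le h\le p_i$. Give each index the weight
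$$x_{(i,h)}=\tfrac12(p_i+1)-h ,$$
and write $b\succ a$ if $x_b\ge x_a+1$.

The indices of largest weight are $t_i=(i,1)$, and those of smallest weight are $s_i=(i,p)$, where $1\le i\le r_1$. The *corner* of an $N\times N$ matrix $X$ is the $r_1\times r_1$ submatrix
$$X^\sharp=(X_{s_it_j})_{i,j=1}^{r_1}.$$

**The $W$-algebra.** Let $\mathfrak g=\mathfrak{gl}_N$, with matrix units $e_{ab}$, trace form $(\cdot|\cdot)$ and grading $\deg e_{ab}=x_a-x_b$. Put
$$f=\sum_{i,\;h<p_i}e_{(i,h+1),(i,h)},\qquad \mathfrak m=\mathfrak g_{\ge1},\qquad \mathfrak n=\mathfrak g_{\ge1/2}.$$
Let $I$ be the left ideal of $U=U(\mathfrak g)$ generated by the elements $y-(f|y)$ with $y\in\mathfrak m$. We write $\bar u=u\bar 1$ for the image of $u\in U$ in the left module $M=U/I$. The finite $W$-algebra is
$$W=\widetilde W/I\subset M,\qquad\text{where}\quad \widetilde W=\{u\in U:[\mathfrak n,u]\subset I\}.$$

This definition makes sense because $\widetilde W$ is a subalgebra of $U$ containing $I$ as a two-sided ideal. We recall the check. First, $[\mathfrak n,\mathfrak m]\subset\mathfrak g_{\ge3/2}\subset I$, so $[\mathfrak n,I]\subset I$, that is, $I\subset\widetilde W$. Next, for $v\in\widetilde W$ and $y\in\mathfrak m$,
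$$(y-(f|y))\,v=v\,(y-(f|y))+[y,v]\in I,$$
so $I\widetilde W\subset I$. The Leibniz rule now shows that $\widetilde W$ is closed under products.

**The matrices.** Let $E$ be the matrix over $U$ with entries $E_{ab}=e_{ba}$. Let $F$ be $f$ regarded as a numerical matrix. Then $F_{ab}=(f|E_{ab})$, and this vanishes unless $x_b=x_a+1$. By the definition of $I$,
$$E_{ab}\bar1=F_{ab}\bar1\qquad\text{if } b\succ a. \tag{1}$$
Define a matrix $B$ over $U$ by
$$B_{ab}=\begin{cases}F_{ab}&\text{if } b\succ a,\\ E_{ab}+\delta_{ab}\,d_a&\text{otherwise,}\end{cases}\qquad\text{where}\quad d_a=-\#\{c: c\succ a\}. \tag{2}$$
In the notation of [1], $B=F+\pi_{\le1/2}E+D$, where $D=\operatorname{diag}(d_a)$ is the *shift matrix*.

Consider the corners of the resolvents of $B$ and $E$:
$$T(z)=\big((z+B)^{-1}\big)^\sharp=\sum_{n\ge0}(-1)^nz^{-n-1}(B^n)^\sharp,$$
$$G(z)=\big((z+E)^{-1}\big)^\sharp=\sum_{n\ge0}(-1)^nz^{-n-1}(E^n)^\sharp.$$
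The generalized quasideterminant $|z+B|_{I_1J_1}$ of [1] is, by definition, $T(z)^{-1}$.

**Theorem 1** (De Sole–Kac–Valeri [1, Proposition 4.1 and Theorems 4.2, 4.3]).

(a) *The matrix $T(z)$ is invertible over $U((z^{-1}))$, and the entries of*
$$L(z):=T(z)^{-1}\bar1$$
*lie in $W((z^{-1}))$.*

(b) *With respect to the product of $W$, the matrix $X(z)=L(z)$ satisfies the Yangian identity*
$$(z-w)[X_{ij}(z),X_{hk}(w)]=X_{hj}(w)X_{ik}(z)-X_{hj}(z)X_{ik}(w) \tag{Y}$$
*for all $i,j,h,k$.*

## 2. Earlier proofs, and what is new

The strategy of [1] is to compare $L(z)$ with $G(z)^{-1}$, for which invariance and the Yangian identity are easy to check formally. The obstacle is that $G(z)$ is in general not invertible over $U((z^{-1}))$. Already for $\mathfrak{gl}_2$ and $f=e_{21}$, its leading term is $-e_{12}z^{-2}$.

To give a meaning to $G(z)^{-1}\bar1$, Section 5 of [1] constructs the completed Rees algebra of the Kazhdan filtration, an infinite tower of localizations of it, and their action on a completed Rees module. Section 6 then proves the "Main Lemma", which up to a power of $z$ says that $G(z)^{-1}\bar1=L(z)$. It does so by deriving and solving a linear system for commutators with inverses of submatrices.

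The later work known to me is as follows.

- In [2], the same authors extend part (a) to reductive Lie algebras and their representations, and prove analogues of (b) for the classical Lie algebras. The proof again uses the localized Rees algebra and a Main Lemma. Brown [4] takes the key identity of that proof as an input for constructing further invariants.
- De Sole, Fedele and Valeri [3] express $L(z)$ through PBW generators of $W$, which is a stronger statement than (a). Their proof occupies five sections. It uses a recursion on the columns of a pyramid, which goes back to Brundan and Kleshchev, followed by changes of good grading.
- Derkachov and Getta [5] treat rectangular $f$. They prove that $G(z)$ commutes with $\mathfrak m$ and satisfies the opposite RTT relation. They then invert $G(z)$ in a localization and identify the reduction of the inverse with the Brundan–Kleshchev generating matrix.

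The relation between finite $W$-algebras and Yangians was found earlier, in a different form, by Ragoucy and Sorba [10] and by Brundan and Kleshchev [6].

**What is new.** Theorem 1 is not new; the contribution is the proof. We show that for every partition
$$(B^n)^\sharp\equiv(E^n)^\sharp\pmod I\qquad\text{for all } n\ge0 .$$
This is a statement about ordinary elements of $U$, and it follows from one commutator (Lemma 2). It says that $T(z)\equiv G(z)$ modulo $I$. We can therefore reduce modulo $I$ first and invert $G(z)$ afterwards, when its leading coefficient has become a scalar. This replaces all of Sections 5 and 6 of [1]. The proof uses no filtration, localization, PBW theorem or structure theory of $W$. To my knowledge, this argument has not appeared before.

**What is borrowed.** Comparing with $z+E$ is the idea of [1]. Steps 2, 3 and 5 below are short versions of the easy parts of that paper (its §7.1, §4.4 and §2.3). Formula (3) and the $R$-matrix notation are standard [9]. The mechanism behind Lemma 2 is to move the action of $\mathfrak m$ from one factor of a tensor product to the other. This device is familiar from work on translation functors for $W$-algebras [7, 8]. No result of these papers is assumed below.

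## 3. Proof of Theorem 1

For all $n\ge0$ and all indices $a,b,c,d$,
$$[E_{ab},(E^n)_{cd}]=\delta_{ad}(E^n)_{cb}-\delta_{cb}(E^n)_{ad}. \tag{3}$$
For $n=1$ these are the commutation relations of $\mathfrak{gl}_N$. For general $n$, consider two derivations of $\operatorname{Mat}_N(U)$. The first applies $[E_{ab},\cdot\,]$ to every entry. The second is $X\mapsto XQ-QX$, where $Q$ is the numerical matrix unit in position $(b,a)$. Formula (3) says that they agree on $E^n$, and this holds because they agree on $E$.

### Step 1. The key lemma

**Lemma 2.** *Let $t$ be an index of largest weight. Then $(E^n)_{at}\bar1=(B^n)_{at}\bar1$ for all indices $a$ and all $n\ge0$.*

*Proof.* The case $n=0$ is trivial. Assume the claim for $n$, and put $v_a=(E^n)_{at}\bar1=(B^n)_{at}\bar1$.

If $b\succ a$, then $a\ne t$, so (3) gives $[E_{ab},(E^n)_{bt}]=-(E^n)_{at}$. Applying this to $\bar1$ and using (1), we get
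$$E_{ab}v_b=F_{ab}v_b-v_a\qquad(b\succ a).$$
There are exactly $-d_a$ indices $b\succ a$. Hence, by (2),
$$(E^{n+1})_{at}\bar1=\sum_bE_{ab}v_b=\sum_{b\not\succ a}E_{ab}v_b+\sum_{b\succ a}F_{ab}v_b+d_av_a=\sum_bB_{ab}v_b=(B^{n+1})_{at}\bar1.\qquad\square$$

Taking $a=s_i$ and $t=t_j$, we obtain, coefficient by coefficient,
$$T(z)\equiv G(z)\pmod I. \tag{4}$$

### Step 2. The coefficients of $G(z)$ and $T(z)$ lie in $\widetilde W$

The Lie algebra $\mathfrak n$ is spanned by the $E_{ab}$ with $x_b>x_a$. For such a pair we have $a\ne t_j$ and $b\ne s_i$, so (3) gives
$$[E_{ab},(E^n)_{s_it_j}]=0.$$
Thus the coefficients of the entries of $G(z)$ commute with $\mathfrak n$, and in particular lie in $\widetilde W$. Since $I\subset\widetilde W$, (4) shows that those of $T(z)$ also lie in $\widetilde W$.

### Step 3. The leading term of $T(z)$

By (2), $B_{ab}=0$ if $x_b-x_a>1$, and $B_{ab}=F_{ab}$ if $x_b-x_a=1$. Now $x_{t_j}-x_{s_i}=p-1$. So a nonzero product $B_{s_ia_1}B_{a_1a_2}\cdots B_{a_{n-1}t_j}$ has at least $p-1$ factors. If it has exactly $p-1$, then the weight rises by $1$ at every step, and each factor is the corresponding entry of $F$. Therefore
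$$(B^n)^\sharp=0\quad(n<p-1),\qquad (B^{p-1})^\sharp=(F^{p-1})^\sharp=1_{r_1}.$$

### Step 4. Proof of (a)

By Steps 2 and 3,
$$T(z)=(-1)^{p-1}z^{-p}\,(1-S(z)),$$
where the entries of $S(z)$ lie in $z^{-1}\widetilde W[[z^{-1}]]$. Hence $T(z)$ is invertible, with
$$T(z)^{-1}=(-1)^{p-1}z^{p}\sum_{k\ge0}S(z)^k .$$
Since $\widetilde W$ is an algebra, this matrix has entries in $\widetilde W((z^{-1}))$. So $L(z)$ has entries in $W((z^{-1}))$, which proves (a).

Moreover, $u\mapsto\bar u$ is an algebra homomorphism $\widetilde W\to W$. By (4), we therefore have, over $W((z^{-1}))$,
$$L(z)^{-1}=\overline{T}(z)=\overline{G}(z). \tag{5}$$

### Step 5. Proof of (b)

Let $X(z)$ be a square matrix over $A((z^{-1}))$, for any associative algebra $A$. We compute over $A[[z^{-1},w^{-1}]][z,w]$. Along with (Y), consider the identity
$$(z-w)[X_{ij}(z),X_{hk}(w)]=X_{ik}(w)X_{hj}(z)-X_{ik}(z)X_{hj}(w). \tag{Y$'$}$$

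Put $X_1=X(z)\otimes1$, $X_2=1\otimes X(w)$ and $R=z-w+P$, where $P$ is the flip of the two tensor factors. Reading off the entry in row $(i,h)$ and column $(j,k)$ shows that
$$\text{(Y)}\iff RX_1X_2=X_2X_1R,\qquad\qquad \text{(Y}'\text{)}\iff X_1X_2R=RX_2X_1 .$$
Suppose $X(z)$ is invertible. Multiplying the first equation by $X_1^{-1}X_2^{-1}$ on the left and by $X_2^{-1}X_1^{-1}$ on the right turns it into the second equation for $X(z)^{-1}$. Thus
$$X(z)\text{ satisfies (Y)}\iff X(z)^{-1}\text{ satisfies (Y}'\text{)}. \tag{6}$$

The matrix $z+E$ satisfies (Y), since both sides equal $(z-w)(\delta_{ik}E_{hj}-\delta_{hj}E_{ik})$. By (6), $(z+E)^{-1}$ satisfies (Y′).

Each instance of (Y′) involves only the rows $i,h$ and the columns $j,k$. So (Y′) passes to the submatrix $G(z)$. It then passes to $\overline G(z)$ under the homomorphism $\widetilde W\to W$. By (5) and (6), $L(z)$ satisfies (Y). This completes the proof of Theorem 1. $\blacksquare$

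## 4. Complements

Nothing in this section is needed for Theorem 1.

**An explicit formula.** Written out, (5) reads
$$\big(L(z)^{-1}\big)_{ij}=\sum_{n\ge p-1}(-1)^nz^{-n-1}\,(E^n)_{(i,p),(j,1)}\,\bar1 .$$
Equivalently, $G(z)\cdot L(z)=1_{r_1}\bar 1$, which is the Main Lemma of [1] with its denominator cleared. In particular, the coefficients of $L(z)$ generate the same subalgebra of $W$ as the images of the corner entries of the powers of $E$.

**An example.** For $\mathfrak{gl}_2$ and $f=e_{21}$,
$$E=\begin{pmatrix}e_{11}&e_{21}\\ e_{12}&e_{22}\end{pmatrix},\qquad B=\begin{pmatrix}e_{11}&e_{21}\\ 1&e_{22}-1\end{pmatrix}.$$
The shift first appears in Lemma 2 at $n=2$:
$$(E^2)_{21}=e_{12}e_{11}+e_{22}e_{12}=(e_{11}+e_{22}-1)\,e_{12}\equiv e_{11}+e_{22}-1=(B^2)_{21}\pmod I .$$

**Arbitrary reductive Lie algebras.** Written without coordinates, the same argument proves the first main theorem of [2].

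Let $\mathfrak g$ be reductive, with a nondegenerate invariant symmetric form $(\cdot|\cdot)$ and an $\mathfrak{sl}_2$-triple $\{f,2x,e\}$. Grade $\mathfrak g$ by $\operatorname{ad}x$, and define $\mathfrak m,\mathfrak n,U,I,M,\widetilde W,W$ as in Section 1.

Let $\varphi:\mathfrak g\to\operatorname{End}V$ be a nonzero finite-dimensional representation, graded by the eigenvalues of $\varphi(x)$. Let $\pm\ell/2$ be the extreme eigenvalues. Let $\Psi:V_{\ell/2}\to V$ be the inclusion and $\Pi:V\to V_{-\ell/2}$ the projection, and put $X^\sharp=\Pi X\Psi$.

Choose a homogeneous basis $\{u_i\}$ of $\mathfrak g$, with dual basis $\{u^i\}$. In $U\otimes\operatorname{End}V$, omitting tensor signs, set
$$E=\sum_iu_i\,\varphi(u^i),\qquad D=-\sum_{u_i\in\mathfrak m}\varphi(u^i)\varphi(u_i),\qquad B=\varphi(f)+\sum_{u_i\notin\mathfrak m}u_i\,\varphi(u^i)+D .$$

**Theorem 3** ([2, Theorem 4.9]). *The series $T(z)=((z+B)^{-1})^\sharp$ is invertible, and the entries of $T(z)^{-1}\bar1$ lie in $W((z^{-1}))$.*

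*Proof.* Since the form is invariant, $E$ commutes with $y+\varphi(y)$ for every $y\in\mathfrak g$. This takes the place of (3).

Let $v\in V_{\ell/2}$ and $\omega=E^n(\bar1\otimes v)\in M\otimes V$. For $y\in\mathfrak m$ we have $\varphi(y)v=0$, and so $(y+\varphi(y))\,\omega=(f|y)\,\omega$. Since $f=\sum_{u_i\in\mathfrak m}(f|u_i)u^i$, it follows that
$$\sum_{u_i\in\mathfrak m}\varphi(u^i)\,u_i\,\omega=\sum_{u_i\in\mathfrak m}\varphi(u^i)\big((f|u_i)-\varphi(u_i)\big)\,\omega=(\varphi(f)+D)\,\omega .$$
Thus $E\omega=B\omega$. By induction $E^n(\bar1\otimes v)=B^n(\bar1\otimes v)$ for all $n$, and so $(B^n)^\sharp\equiv(E^n)^\sharp$ modulo $I$.

For $y\in\mathfrak n$ we have $\varphi(y)\Psi=0$ and $\Pi\varphi(y)=0$. Hence
$$[y,(E^n)^\sharp]=\Pi\big(E^n\varphi(y)-\varphi(y)E^n\big)\Psi=0.$$
So $(E^n)^\sharp$ has entries in $\widetilde W$, and therefore so does $(B^n)^\sharp$.

Finally, $\varphi(f)$ lowers the degree in $V$ by $1$, while $B-\varphi(f)$ lowers it by at most $\frac12$. So $(B^n)^\sharp=0$ for $n<\ell$, and $(B^\ell)^\sharp=(\varphi(f)^\ell)^\sharp$. The last map is a bijection $V_{\ell/2}\to V_{-\ell/2}$, by the representation theory of $\mathfrak{sl}_2$. Identify these two spaces through it. The geometric series of Step 4, with $p=\ell+1$, then inverts $T(z)$ over $\widetilde W((z^{-1}))$. $\blacksquare$

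This proof shows where the shift matrix comes from. On Whittaker vectors in $M\otimes V$, an element $y\in\mathfrak m$ acting on the first factor acts as $(f|y)-\varphi(y)$. Making this substitution in $E$ gives $B$: the terms $(f|y)$ produce $\varphi(f)$, and the terms $-\varphi(y)$ produce $D$.

## References

[1] A. De Sole, V. G. Kac, D. Valeri, *Finite $W$-algebras for $\mathfrak{gl}_N$*, Adv. Math. 327 (2018), 173–224; arXiv:1605.02898.

[2] A. De Sole, V. G. Kac, D. Valeri, *A Lax type operator for quantum finite $W$-algebras*, Selecta Math. (N.S.) 24 (2018), 4617–4657; arXiv:1707.03669.

[3] A. De Sole, L. Fedele, D. Valeri, *Generators of the quantum finite $W$-algebras in type $A$*, J. Algebra Appl. 19 (2020), 2050175; arXiv:1806.03233.

[4] J. Brown, *Finite $W$-algebra invariants via Lax type operators*, arXiv:2406.07350.

[5] S. Derkachov, D. Getta, *Quasideterminants and differential realizations of W-algebras*, arXiv:2610.31794.

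[6] J. Brundan, A. Kleshchev, *Shifted Yangians and finite $W$-algebras*, Adv. Math. 200 (2006), 136–195.

[7] J. Brundan, A. Kleshchev, *Schur–Weyl duality for higher levels*, Selecta Math. (N.S.) 14 (2008), 1–57.

[8] S. M. Goodwin, *Translation for finite $W$-algebras*, Represent. Theory 15 (2011), 307–346.

[9] A. Molev, *Yangians and Classical Lie Algebras*, Mathematical Surveys and Monographs 143, American Mathematical Society, 2007.

[10] E. Ragoucy, P. Sorba, *Yangian realisations from finite $W$-algebras*, Comm. Math. Phys. 203 (1999), 551–572.
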